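\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{longtable}
\allowdisplaybreaks
\newcommand{\bz}{\bar z}
\newcommand{\bx}{\bar\xi}
\newcommand{\bp}{\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\Zsv}{\mathcal Z^{\rm sv}}
\newcommand{\zt}{\zeta_3}
\newcommand{\zf}{\zeta_5}

\title{Multi-$H$ diagrams in the Regge limit of gravity:\\ infrared poles, single-valued zeta values and the 9PM logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The classical leading logarithms of the high-energy gravitational eikonal come from the multi-$H$ diagrams $H^n$, of order $(2n+1)$PM. We determine their structure for every $n$, for point particles at finite impact parameter and with both graviton polarisations included. All infrared poles follow in closed form from a single term in the Hamiltonian. After a Legendre transform in the impact parameter, each $H^n$ with $n\geq2$ reduces to one finite number, and we show that this number is a rational combination of single-valued multiple zeta values. We evaluate it analytically through $n=4$, which gives the finite remainder of the leading logarithm at eight loops (9PM). The case $n=2$ reproduces the known 5PM result.}

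\begin{document}
\maketitle

\section{Introduction and motivation}

The post-Minkowskian (PM) expansion of two-body scattering is least controlled at high energy, where its coefficients develop logarithms of $s/|t|$. The first of these appears at 3PM. It comes from the $H$ diagram of Amati, Ciafaloni and Veneziano~\cite{ACV90}, in which two exchanged gravitons are joined by Lipatov's kernel~\cite{Lipatov}.

At $(2n+1)$PM the highest classical logarithm comes from the multi-$H$ diagrams $H^n$, where $n$ kernels join $n+1$ Reggeons into a tree. This tower was derived from the rapidity renormalisation group in ref.~\cite{RS} and from the shock-wave formalism in ref.~\cite{ADGR}. Its second member, at four loops, was computed in refs.~\cite{H2,ADGR}, which leave the higher members open. Later work has obtained the radiative counterparts of $H$ and $H^2$~\cite{BDR,DL}. In momentum space $H^n$ is a $2n$-loop integral with non-integer propagator powers, so a direct evaluation quickly becomes difficult.

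In this paper we treat the whole tower in transverse position space. We write its contribution to the eikonal phase, and the Legendre transform of that contribution, as
\begin{gather}
2\delta=-Gs\,F,\qquad F=\sum_{n\ge0}\tau^nF_n(b),\qquad \tau=-\frac{4iG^2sL}{\pi},\label{eq:F}\\
W(P)=\mathop{\rm ext}_b\,[F(b)-2Pb]=\sum_{n\geq0}\tau^nW_n(P),\label{eq:W}
\end{gather}
where $L=\log|s/t|-i\pi/2$ and $F_n$ is the sum of the $H^n$ diagrams. We obtain three results.
\begin{enumerate}
\item For all $n\ge2$, $W_n=w_nP^{2n}+\mathcal O(\epsilon)$ with $w_n$ a finite number. The poles of every $F_n$ are given by eq.~\eqref{eq:poles}.
\item Every $w_n$ lies in $\Zsv$, the $\mathbb Q$-algebra of single-valued multiple zeta values.
\item Through 9PM,
\begin{equation}\label{eq:main}
w_2=2\zt+1,\qquad w_3=\tfrac{34}3\zt-5,\qquad
w_4=\tfrac{21}2\zt^2+\tfrac{34}3\zf+\tfrac{465}{16}\zt-\tfrac{455}{16}.
\end{equation}
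\end{enumerate}

Several ingredients come from earlier work. Summing multi-$H$ trees with a two-dimensional classical action is the idea of ref.~\cite{ACV07}. That model has no rapidity ordering and omits the infrared-singular polarisation; a complex field for both polarisations appears in ref.~\cite{CC}. The first result is what Weinberg's exponentiation~\cite{Weinberg} leads one to expect, and the interplay of that exponentiation with the eikonal was studied in refs.~\cite{tale,Heissenberg}. Here we derive it from the diagrams. Separating a soft part from a two-dimensional single-valued remainder follows the treatment of two-Reggeon exchange in QCD~\cite{CGRV}. Fourier--Mellin methods for single-valued functions are familiar from ref.~\cite{DDP}.

The paper is organised as follows. Sec.~\ref{sec:action} gives a generating functional for the tower. Sec.~\ref{sec:IR} isolates its poles, and sec.~\ref{sec:sv} solves the finite problem in single-valued polylogarithms. Sec.~\ref{sec:9PM} computes $H^3$ and $H^4$, and sec.~\ref{sec:concl} concludes. The integrals are evaluated in two appendices.

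\paragraph{Conventions:} We set $\hbar=1$ and $\kappa^2=8\pi G$. All vectors are Euclidean and transverse, in $d=2-2\epsilon$ dimensions, and the renormalisation scale is set to one. Series in $\tau$ are formal. For $d=2$ we use a complex coordinate $z$, with $\partial=\partial_z$, $\int_z=\int d^2z/\pi$ and $\{f,g\}=\partial f\bp g-\bp f\partial g$. Complex conjugation does not act on $\tau$ or on the rapidity variable.

\section{Multi-$H$ diagrams as a classical field theory}\label{sec:action}

\subsection{The kernel}

Two Reggeons of momenta $q_1,q_2$ emit a graviton of momentum $k=q_1+q_2$ through the light-cone vertex~\cite{Lipatov,ADGR}
\begin{equation}
\gamma_{ij}=j_ij_j-\frac{q_1^2q_2^2}{k^4}k_ik_j,\qquad j=q_1-\frac{q_1^2}{k^2}k .
\end{equation}
This tensor is traceless, and Lipatov's kernel is $\cH_{\rm GR}=4\gamma_{ij}\gamma'_{ij}$, where the second vertex absorbs $k$. Let $\Pi_{ij}=\delta_{ij}-k_ik_j/k^2$ and $p=\Pi q_1=-\Pi q_2$. Using $q_1^2q_2^2=(q_1\!\cdot q_2)^2+k^2p^2$ we find
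\begin{equation}\label{eq:gamma}
\gamma_{ij}=p_ip_j-\frac{k_ik_j}{k^2}p^2+\frac{q_1\!\cdot q_2}{k^2}(p_ik_j+k_ip_j).
\end{equation}
We let $\gamma_{ij}$ act as a bilinear operator on two position-space fields $a$ and $c$. Then eq.~\eqref{eq:gamma} gives
\begin{gather}
\cH[a,c]\equiv\frac1{16\pi}\int d^dx\,\gamma_{ij}[a,c]^2=\frac1{16\pi}\int d^dx\,\big(S_{ij}S_{ij}+S_{ii}S_{jj}+2J_iv_i\big),\label{eq:H}\\
S_{ij}=\Pi_{ik}\Pi_{jl}(\partial_ka\,\partial_lc),\qquad J_i=\partial_i\partial_ka\,\partial_kc,\qquad v_i=(-\Delta)^{-1}\Pi_{ij}J_j.\nonumber
\end{gather}

\subsection{The generating functional}

In ref.~\cite{ADGR} the amplitude is the overlap of two Wilson lines, evolved in rapidity by a two-Reggeon operator built from $\cH_{\rm GR}$. We write this evolution as a path integral over the Reggeon field and its conjugate. The weight is $e^{-iGs\mathcal A}$, with
\begin{equation}\label{eq:action}
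\mathcal A=\langle a(\tau),c_0\rangle+\int_0^\tau dy\,\big(\cH[a,c]-\langle\dot a,c\rangle\big),\qquad
\langle a,c\rangle=\frac1{4\pi}\int d^dx\;a\,\Delta c .
\end{equation}
Here $y$ is a rescaled rapidity, $a(0)=a_0$, and
\begin{equation}
\Delta a_0=4\pi\delta^{(d)}(\vec x),\qquad \Delta c_0=4\pi\delta^{(d)}(\vec x-\vec b).
\end{equation}
The propagator is proportional to $\Theta(y'-y)/q^2$, which orders the kernels in rapidity.

Two normalisations must be matched. The free term gives the leading eikonal, $2\delta=-Gs\log b^2$. For the vertex, let $\tilde H^1$ be the Fourier transform of the integral $H^1$ of ref.~\cite{ADGR}. The $H$ diagram is $2\delta=i\kappa^6s^2L\tilde H^1/(32\pi)$, while $\cH[a_0,c_0]=4\pi^3\tilde H^1$. This fixes $\tau$ as in eq.~\eqref{eq:F}.

A connected graph with $n$ kernels and $n+1$ Reggeons is a tree graph of eq.~\eqref{eq:action}. Hence $F$ is the stationary value of $\mathcal A$. Disconnected graphs are products of lower-order pieces in impact-parameter space and are not part of $F$. The stationarity conditions are $c(\tau)=c_0$ and
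\begin{equation}\label{eq:eom}
\Delta\dot a=-\partial_k\big(v\!\cdot\!\nabla\partial_ka+\tfrac12T_{kl}\partial_la\big),\qquad
\Delta\dot c=-\partial_k\big(v\!\cdot\!\nabla\partial_kc-\tfrac12T_{kl}\partial_lc\big),
\end{equation}
where $T_{ij}=S_{ij}+\Pi_{ij}S_{mm}$. Both $v$ and $T$ are divergence-free, and the same velocity $v$ transports $a$ and $c$.

\section{Infrared poles to all orders}\label{sec:IR}

\subsection{Factorisation of the singular term}

The kernel of the operator $(-\Delta)^{-1}\Pi_{ij}$ is
\begin{equation}
\frac{\Gamma(-\epsilon)}{8\pi^{1-\epsilon}}\,|\vec x|^{2\epsilon}\big(\delta_{ij}-2\epsilon\,\hat x_i\hat x_j\big)=-\frac{\delta_{ij}}{8\pi\epsilon}+\mathcal O(\epsilon^0).
\end{equation}
Its pole is a constant, so it couples only to $\int d^dx\,J_i=-8\pi P_i$, where $P_i=\frac12\langle\partial_ia,c\rangle$. Therefore
\begin{equation}\label{eq:split}
\cH=\cH^{\rm fin}+\lambda P^2,\qquad\lambda=-1/\epsilon,
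\end{equation}
and no kernel in $\cH^{\rm fin}$ has a pole.

The quantity $P_i$ generates simultaneous translations of $a$ and $c$. It is conserved, and on the solution $P=\frac12\partial_bF$. Write $\lambda P^2={\rm ext}_{e}\,[2e\cdot P-e^2/\lambda]$. A $y$-dependent translation removes the term $2e\cdot P$ from the action and only displaces the target. This gives the exact relations
\begin{equation}\label{eq:shift}
F(b)=\mathop{\rm ext}_{b'}\Big[F^{\rm fin}(b')-\frac{(b-b')^2}{\lambda\tau}\Big],\qquad W=W^{\rm fin}+\lambda\tau P^2 .
\end{equation}

\subsection{Finiteness of the remainder}\label{sec:fin}

We must still show that iterating $\cH^{\rm fin}$ produces no new poles, either near the sources or at large distance. Individual terms of the expansion become more singular at each order, because the sources move with the velocity $v$. We therefore follow their positions, $\dot b_i=v(b_i)$, with $b_1(0)=0$ and $b_2(\tau)=b$. By axial symmetry both stay on the line along $\vec b$.

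Let $r$ be the distance to the point in question, and let $\eta$ be a small positive exponent that absorbs logarithms and factors $r^{k\epsilon}$. We call $a$ \emph{regular} if it is smooth away from $b_1$ and $b_2$ and, up to an additive constant,
\begin{equation}\label{eq:reg}
a=\begin{cases}\mathcal O(r^{-\eta})&\text{near }b_1,\\ \text{affine}+\mathcal O(r^{2-\eta})&\text{near }b_2,\\ a_0+\mathcal O(r^{-1+\eta})&\text{at infinity.}\end{cases}
\end{equation}
Each derivative is required to lower the power of $r$ by one. For $c$ the two points are interchanged. We use the standard power counting: an operator of order $-k$ turns an integrable singularity $\mathcal O(r^\sigma)$ into a smooth term plus $\mathcal O(r^{\sigma+k-\eta})$.

Suppose that $a$ and $c$ are regular. The projectors annihilate gradients, so near $b_1$ we may replace $\nabla c$ by $\nabla c-\nabla c(b_1)$ in $S$ and $\Pi J$. Near $b_2$ we may similarly subtract $\nabla a(b_2)$ in $S$. Near either source we then have
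\begin{equation}
S,T=\mathcal O(r^{-\eta}),\qquad J=\mathcal O(r^{-1-\eta})+\text{gradient},\qquad v-v(b_i)=\mathcal O(r^{1-\eta}).
\end{equation}
At infinity $S,T=\mathcal O(r^{-2+\eta})$, $J=\mathcal O(r^{-3+\eta})$ and, with the pole removed, $v=\mathcal O(r^\eta)$. In particular $\cH^{\rm fin}$ converges. We now insert these bounds into eq.~\eqref{eq:eom}.
\begin{itemize}
\item Near $b_1$, $\Delta[\dot a+v(b_1)\cdot\nabla a]$ is the divergence of a vector of size $r^{-1-\eta}$. The bracket is therefore $\mathcal O(r^{-\eta})$.
\item Near $b_2$, the identity $\partial_kT_{kl}=0$ gives
\[
\Delta[\dot a+v(b_2)\!\cdot\!\nabla a]=-\big(\partial_kv_l+\tfrac12T_{kl}\big)\partial_k\partial_la-(v-v(b_2))\!\cdot\!\nabla\Delta a=\mathcal O(r^{-\eta}).
\]
There is no contact term, since the flux is $\mathcal O(r^{-\eta})$. The bracket is affine up to $\mathcal O(r^{2-\eta})$.
\item At infinity the flux is $\mathcal O(r^{-2+\eta})$, so $\dot a=\mathcal O(r^{-1+\eta})$.
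\end{itemize}
The same statements hold for $c$.

Next we pass to comoving coordinates, $\vec x=\vec b_1+\rho\,\vec x'$ with $\rho=|\vec b_2-\vec b_1|$, and rescale the fields by $\rho^{-2\epsilon}$. Dimensional regularisation respects this change of variables. It adds to $\dot a$ the derivative of $a$ along the affine vector field that equals $v$ at both sources. At the sources this supplies exactly the terms $v(b_i)\cdot\nabla a$ above, up to regular terms. At infinity its action on $a_0$, combined with the rescaling, gives a constant plus $\mathcal O(r^{-1+\eta})$. The comoving derivatives $\partial_ya$ and $\partial_yc$ thus obey the bounds~\eqref{eq:reg}, without the terms $a_0$ and $c_0$.

Each order in $(y,\tau)$ is obtained by integrating lower orders over $y$. By induction, all orders obey these bounds. At any fixed order $\eta$ has grown only by a finite factor, so it can be kept small. The bounds are uniform for $|\epsilon|\ll\eta$ because no kernel has a pole. It follows that $\partial_\tau F^{\rm fin}=\cH^{\rm fin}$ has a limit as $\epsilon\to0$ at every order, and that this limit can be computed directly in $d=2$.

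\subsection{The poles of $H^n$}

By eq.~\eqref{eq:shift}, $W_n=W_n^{\rm fin}$ for $n\geq2$. These coefficients are finite and independent of $\lambda$, and hence of the subtraction scale. Dimensional analysis then gives $W_n=w_nP^{2n}+\mathcal O(\epsilon)$, which is our first result.

Eq.~\eqref{eq:shift} also implies $P(b)=P^{\rm fin}(b+\lambda\tau P)$. Lagrange inversion yields
\begin{equation}\label{eq:poles}
F=F^{\rm fin}+\sum_{k\ge1}\frac{2}{(k+1)!}\Big(-\frac\tau\epsilon\Big)^k\partial_b^{\,k-1}\Big(\frac12\partial_bF^{\rm fin}\Big)^{k+1}.
\end{equation}
This expresses all poles of $F_n$ through remainders of lower order, kept to the necessary order in $\epsilon$. The leading pole involves the Catalan numbers:
\begin{equation}
F_n=-\frac{1}{n(n+1)}\binom{2n}{n}\frac1{\epsilon^nb^{2n}}+\mathcal O(\epsilon^{1-n}).
\end{equation}
The momentum transfer at the saddle point has modulus $q=2GsP$. The term $\lambda\tau P^2$ in $W$ therefore exponentiates to $\exp[Gq^2L/(\pi\epsilon)]$, which is the logarithmic part of Weinberg's factor. The expansion parameter of the remainder is $\tau P^2=-iLq^2/(\pi s)$.

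\section{Finite remainders and single-valued polylogarithms}\label{sec:sv}

\subsection{The two-dimensional equations}

For $d=2$ define
\begin{equation}
\Omega=\{\partial a,\bp c\},\qquad \chi(z)=\int_{z'}|z-z'|^2\Big(\log\frac{|z-z'|^2}{b_0^2}-2\Big)\Omega(z'),\qquad\psi=\partial\bp\chi ,
\end{equation}
so that $\partial\bp\psi=\Omega$. The symbol of $\psi$ is $(q_1\times q_2)(q_1\times q_2-iq_1\!\cdot q_2)/(2k^2)$. Comparing with eq.~\eqref{eq:gamma}, we find
\begin{equation}
\cH^{\rm fin}=\tfrac12\int_z\bar\chi\,\Omega .
\end{equation}
The length $b_0$ is the subtraction scale. Changing it adds $P^2\,\delta\log b_0^2$ to $\cH^{\rm fin}$. We take $b=b_0=1$ and write $U=\partial\chi$, $V=\bp\chi$. The equation of motion becomes
\begin{equation}\label{eq:X}
\dot a={\rm Re}\,X,\qquad\partial X=\{\partial a,\bar\chi\}=\bar U\partial^2a-\bar V\partial\bp a .
\end{equation}
The equation for $c$ follows from the symmetry $z\to1-z$, $a\leftrightarrow c$, $y\to\tau-y$.

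The fields are fixed by first-order equations with definite boundary conditions. With $f=\partial a-\partial a(b_2)$,
\begin{equation}\label{eq:steps}
\psi=\bp^{-1}(f\,\bp^2c)-\partial^{-1}(f\,\partial\bp c),\qquad \bp U=\partial V=\psi .
\end{equation}
Both terms of $\psi$ are Cauchy transforms of locally integrable functions. They are $\mathcal O(r^{-\eta})$ at the sources and decay at infinity. The functions $U$ and $V$ are continuous, and the dipole moment of $\Omega$ fixes their behaviour at infinity:
\begin{equation}\label{eq:asym}
U=P\big(\bz/z-\log|z|^2\big)+o(1),\qquad V=P\big(\log|z|^2-z/\bz\big)+o(1).
\end{equation}
Finally, $X$ decays at infinity, and near each source
\begin{equation}\label{eq:Xbc}
X=\bar U(b_i)\,\partial a-\bar V(b_i)\,\bp a+\mathcal O(r^{-\eta}),\qquad \dot b_i=\tfrac12(V-U)(b_i).
\end{equation}

\subsection{Solution to all orders}

Let $\mathcal P$ be the $\Zsv$-span of the single-valued harmonic polylogarithms, multiplied by rational functions over $\mathbb Q$ with poles only at $z,\bz\in\{0,1\}$. We use three known facts~\cite{Brown04,Schnetz,Brown14}:
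\begin{enumerate}
\item[(i)] $\mathcal P$ is an algebra, stable under $\partial$, $\bp$, complex conjugation and $z\to1-z$.
\item[(ii)] Every element has a $\partial$-primitive and a $\bp$-primitive in $\mathcal P$.
\item[(iii)] At $0$, $1$ and $\infty$, every element has an expansion in powers of the local coordinate, its conjugate and the logarithm of its squared modulus, with coefficients in $\Zsv$.
\end{enumerate}

We show by induction that every Taylor coefficient in $(y,\tau)$ of the comoving fields lies in $\mathcal P$, and that every coefficient of $b_{1,2}$ lies in $\Zsv$. The lowest order is $a_0=\log|z|^2$, $c_0=\log|1-z|^2$.

In each equation of \eqref{eq:steps} and \eqref{eq:X}, the source is in $\mathcal P$ by (i) and (iii). It has a primitive in $\mathcal P$ by (ii). The true solution differs from this primitive by a single-valued holomorphic or antiholomorphic function on $\mathbb C\setminus\{0,1\}$ with at most power growth, that is, by a rational function. The boundary conditions fix its principal parts and its constant term as differences of expansion coefficients, which lie in $\Zsv$ by (iii). Thus $\psi$, $U$, $V$ and $X$ belong to $\mathcal P$, and the velocities in eq.~\eqref{eq:Xbc} belong to $\Zsv$.

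The comoving frame introduces only powers of $\rho$, the series $\log\rho$ and an affine vector field. Their coefficients are in $\Zsv$ because $\rho=1$ at lowest order. Integration over $y$ introduces rational numbers. This completes the induction.

No further integral is needed, since $P=\partial a(1,\tau)$ is a local quantity. It is a series $1+\mathcal O(\tau)$ with coefficients in $\Zsv$. We find below that $F_1^{\rm fin}=[1+\log(b_0^2/b^2)]/b^2$, so that
\begin{equation}\label{eq:Wfin}
W^{\rm fin}=-\log P^2-2+\tau P^2(1+\log P^2)+\sum_{n\ge2}w_n(\tau P^2)^n .
\end{equation}
At order $\tau^n$, the condition $-\frac12\partial_PW^{\rm fin}=b=1$ expresses $nw_n$ as a polynomial over $\mathbb Q$ in the coefficients of $P$ and the lower $w_k$. Hence $w_n\in\Zsv$ for all $n$, which is our second result.

\section{The triple- and quadruple-$H$ diagrams}\label{sec:9PM}

From now on $F$ denotes the finite remainder. We use
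\begin{equation}
\ell_0=\log|z|^2,\qquad\ell_1=\log|1-z|^2,\qquad\xi=\frac{z-1}z,\qquad\check f(z)=f(1-z).
\end{equation}

\subsection{The fields through second order}

The sources $a_0,c_0$ give
\begin{equation}
U_0=\frac\bz z-\xi\ell_1,\qquad V_0=\frac{\ell_0}{\bx}-\frac{z-1}{\bz-1}.
\end{equation}
Since $U_0=V_0$ at $z=0$ and at $z=1$, the sources do not move at first order. This is the reason for choosing $b_0=b$. We obtain $a=a_0+ya_1+\dots$ and $c=c_0+(\tau-y)c_1+\dots$, with
\begin{equation}
a_1=\xi\bx\,\ell_1-\ell_0+2-\xi-\bx,\qquad c_1=\check a_1 .
\end{equation}
The value $\partial a_1(1)=-2$ of $P$ at first order fixes the constant in $F_1$ quoted above.

At the next order we need
\begin{equation}
D={\rm Li}_2(z)-{\rm Li}_2(\bz)+\tfrac12\ell_0\log\frac{1-z}{1-\bz},\qquad N=\tfrac12\ell_1(\ell_1-\ell_0)-D .
\end{equation}
We also need two single-valued functions of weight three, defined by
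\begin{equation}
\partial\mathcal L_A=\frac{\bar N}z-\frac{\ell_0\ell_1}{z(z-1)},\qquad\partial\mathcal L_B=\frac{\check N}{z(z-1)},\qquad\mathcal L_A(0)=\mathcal L_B(\infty)=0 .
\end{equation}
Integration along the real axis gives $\mathcal L_A(1)=8\zt$ and $\mathcal L_B(1)=-4\zt$.

For $\chi_1=\chi[a_1,c_0]$, the conditions~\eqref{eq:steps} and \eqref{eq:asym}, with $P=-2$, give
\begin{align}
U_1&=2\ell_1-\frac{\bz N-\frac12\ell_1^2+\ell_1+\bz}{z^2}-\frac{\bz(\ell_1-\ell_0+2)+1}{z},\nonumber\\
V_1&=-\xi N-2\ell_0+\frac{(2z-1)\xi-\ell_0}{\bz-1}+\frac1z .
\end{align}
At $z=0$ we have $(U_1,V_1)=(1,2)$, and at $z=1$ we have $(U_1,V_1)=(-4,0)$.

Eq.~\eqref{eq:X} now reads $\dot a=a_1+yA+(\tau-y)B+\dots$ in the original coordinates. Here $A={\rm Re}\,X_A$ and $B={\rm Re}\,X_B$, and away from the sources
\begin{equation}
\partial X_A=\bar U_1\partial^2a_0+\bar U_0\partial^2a_1-\bar V_0\partial\bp a_1,\qquad\partial X_B=\check V_1/z^2 .
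\end{equation}
The solutions obeying eq.~\eqref{eq:Xbc} can be verified by differentiation:
\begin{align}
X_A={}&(1-\bx)^2\mathcal L_A-(4-7\bx+2\bx^2)D-\tfrac12\bx\,\ell_0\ell_1\nonumber\\
&+\big[\tfrac12(\bx-\xi)+\xi\bx-\bx^2+\tfrac32\xi\bx^2-\xi^2\bx^2\big]\ell_1^2\nonumber\\
&+\big[3\bx-\xi-8\xi\bx-2\bx^2+4\xi\bx^2+\xi^2\bx\big]\ell_1\nonumber\\
&+(5-2\bx)\ell_0-3(1-\bx)(4-\xi-\bx),\label{eq:A}\\
B={}&-\mathcal L_B-(\xi+\bx+\xi\bx)\ell_1+3\ell_0-3(2-\xi-\bx).\label{eq:B}
\end{align}
The motion of the first source appears as a pole $\nu\,(1/z+1/\bz)$. Its residue, and the derivative $\partial_\parallel=\partial+\bp$ at the second source, are
\begin{equation}\label{eq:local}
\begin{array}{c|ccc}
&a_1&A&B\\\hline
\nu&0&-\frac12&-2\\
\partial_\parallel f(1)&-4&32-16\zt&8
\end{array}
\end{equation}

\subsection{Assembling the trees}

Define $(ij|kl)={\rm Re}\int_z\bar\chi[a_i,c_j]\,\Omega[a_k,c_l]$. Varying $\cH^{\rm fin}$ shows that
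\begin{equation}
\langle a_1,c_1\rangle=(00|01),\qquad\langle B,c_1\rangle=(01|01),\qquad\langle A,c_1\rangle=(10|01)+(00|11).
\end{equation}
Inserting the first-order fields into the action gives $F_2$ and $F_3$ exactly, together with a term $\frac16(10|11)$ in $F_4$.

The first-order fields leave the residuals $yA+(\tau-y)B$ and $(\tau-y)\check A+y\check B$ in the two equations of motion. Correcting for them changes the stationary value by
\begin{equation}
\int_{0<y<y'<\tau}dy\,dy'\,\big\langle yA+(\tau-y)B,\;(\tau-y')\check A+y'\check B\big\rangle+\mathcal O(\tau^5).
\end{equation}
Performing the rapidity integrals, we obtain
\begin{align}
F_2&=\tfrac12\langle a_1,c_1\rangle,\qquad F_3=\tfrac13\langle B,c_1\rangle+\tfrac16\langle A,c_1\rangle,\nonumber\\
F_4&=\tfrac16(10|11)+\tfrac1{24}\langle A,\check A\rangle+\tfrac14\langle A,\check B\rangle+\tfrac5{24}\langle B,\check B\rangle .\label{eq:trees}
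\end{align}
The whole eight-loop sum has thus become four integrals over the plane. Appendices~\ref{app:mellin} and~\ref{app:star} give
\begin{align}
\langle a_1,c_1\rangle&=4\zt-6,\qquad\langle B,c_1\rangle=16-8\zt,\qquad\langle A,c_1\rangle=18-12\zt,\nonumber\\
\langle B,\check B\rangle&=-12\zf+28\zt-30,\nonumber\\
\langle A,\check B\rangle&=6\zf+40\zt-\tfrac{177}2,\nonumber\\
\langle A,\check A\rangle&=-132\zt^2+416\zf-\tfrac{301}2\zt-\tfrac{147}2,\nonumber\\
(10|11)&=-30\zf+69\zt-62 .\label{eq:values}
\end{align}
The Legendre transform of eq.~\eqref{eq:Wfin} at $b=1$ gives
\begin{gather}
w_2=F_2+4,\qquad w_3=F_3+8w_2-\tfrac{64}3,\nonumber\\
w_4=F_4+\tfrac{124}3-32w_2+12w_3+(10-2w_2)^2 .
\end{gather}
Substituting eqs.~\eqref{eq:trees} and \eqref{eq:values} yields eq.~\eqref{eq:main}.

To restore the scale, let $\Lambda=\log(b_0^2/b^2)$ and $F_n=f_n(\Lambda)/b^{2n}$. Eq.~\eqref{eq:shift} implies $\partial_\Lambda F=\tau P^2$ at fixed $b$. Its solution is $f_1=1+\Lambda$ and
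\begin{align}
f_2={}&2\zt-3-4\Lambda-\Lambda^2,\nonumber\\
f_3={}&\tfrac{25}3-\tfrac{14}3\zt+(24-8\zt)\Lambda+12\Lambda^2+\tfrac53\Lambda^3,\nonumber\\
f_4={}&-\tfrac{11}2\zt^2+\tfrac{34}3\zf+\tfrac{337}{16}\zt-\tfrac{2005}{48}\nonumber\\
&+(60\zt-138)\Lambda+(28\zt-126)\Lambda^2-\tfrac{110}3\Lambda^3-\tfrac72\Lambda^4 .
\end{align}
The subtracted leading logarithms of the eikonal are therefore
\begin{equation}
2\delta\big|_{\rm7PM}=-\frac{64i\,G^7s^4L^3}{\pi^3b^6}f_3(\Lambda),\qquad
2\delta\big|_{\rm9PM}=-\frac{256\,G^9s^5L^4}{\pi^4b^8}f_4(\Lambda).
\end{equation}

\subsection{Consistency checks}

The published results in dimensional regularisation~\cite{H2,ADGR} can be written as $F_n=N_n\,\bar b^{\,(4n+2)\epsilon}/b^{2n}$ for $n=0,1,2$, before any subtraction. Here $\bar b$ is $b$ with the scheme constants absorbed, and
\begin{gather}
N_0=\frac1\epsilon+\frac{\zeta_2}2\epsilon,\qquad N_1=-\frac1\epsilon+2-\frac{3\zeta_2}2\epsilon,\nonumber\\
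N_2=-\frac1{\epsilon^2}+\frac8\epsilon-20-\frac52\zeta_2+2\zt ,
\end{gather}
up to higher orders in $\epsilon$. Their Legendre transform is
\begin{equation}
w_2=N_2+\frac{(1-3\epsilon)^2N_1^2}{(1-2\epsilon)\,\epsilon N_0}=2\zt+1+\mathcal O(\epsilon).
\end{equation}
Both poles cancel, $\zeta_2$ drops out, and the remainder agrees with our two-dimensional calculation.

The second-order fields can be tested separately. Eq.~\eqref{eq:Wfin} predicts the coefficient $12-2w_2=10-4\zt$ for $\tau^2$ in $P$. It must equal $\frac12\partial(A+B)(1)$, and eq.~\eqref{eq:local} confirms this. Since $\cH$ is quadratic in each field, we must also have $A(1)=2B(1)=2\langle a_1,c_1\rangle$. Eqs.~\eqref{eq:A} and \eqref{eq:B} satisfy this relation. Finally, the two appendices use different integration methods, and they agree on both integrals that enter $F_3$.

\section{Conclusions and future directions}\label{sec:concl}

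Beyond the $H$ diagram, the classical leading logarithms of point-particle scattering are encoded in one sequence of infrared-finite numbers $w_n$. We have shown that they are single-valued multiple zeta values at every order, so that no elliptic or Calabi--Yau periods are needed for this tower. We have computed them through 9PM, two members of the tower beyond refs.~\cite{H2,ADGR}.

These statements concern the connected diagrams generated by the leading-logarithmic Hamiltonian of refs.~\cite{RS,ADGR}. We have not summed the series $\sum w_n(\tau P^2)^n$, and we make no claim about its convergence. We have also not computed the $\mathcal O(\epsilon)$ terms of the remainders, which eq.~\eqref{eq:poles} requires for the full Laurent expansion of the unsubtracted diagrams. We know of no published result with which to compare $w_3$ and $w_4$.

The leading logarithms do not enter classical observables directly, but crossing relates them to lower logarithms~\cite{H2,BDR}. It would be useful to work out these relations at 7PM and 9PM. The classical solution also contains the emitted graviton field $\gamma_{ij}[a,c]$ at each rapidity, which suggests a route to the radiative amplitudes of refs.~\cite{BDR,DL} beyond four loops.

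\appendix

\section{Fourier--Mellin integrals}\label{app:mellin}

\subsection{Transforms}

For $u-\bar u\in\mathbb Z$ and $\sigma=(u+\bar u)/2$, define
\begin{equation}
\hat f=\int\frac{d^2\xi}{\pi|\xi|^2}\,\xi^u\bx^{\bar u}f,\qquad\oint=\sum_{u-\bar u}\int\frac{d\sigma}{2\pi i},\qquad-\tfrac12<{\rm Re}\,\sigma<0 .
\end{equation}
The transform converges in this strip once we subtract from $f$ its pole $\nu_f(1/z+1/\bz)$ and a constant that makes the result vanish at $z=1$. The reflection $z\to1-z$ acts as $\xi\to1/\xi$. Parseval's identity, with the pole terms restored, then reads
\begin{equation}\label{eq:parseval}
\langle f,\check g\rangle=\oint u\bar u\,\hat f\hat g+\nu_f\,\partial_\parallel g(1)+\nu_g\,\partial_\parallel f(1)+2\nu_f\nu_g .
\end{equation}

In this appendix a bar exchanges $u$ and $\bar u$, and a prime is $d/d\sigma$. We write $f\circ g=f\bar g+g\bar f$ and, with $\Psi$ the digamma function,
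\begin{equation}
x_j=\frac1{u+j},\qquad E=\phi(u)+\phi(\bar u),\qquad\phi(u)=\Psi(1)-\tfrac12\Psi(-u)-\tfrac12\Psi(1+u).
\end{equation}
The complex beta integral gives the transforms of the logarithms. The differential equations of $D$ and $\mathcal L_{A,B}$ give the others:
\begin{gather}
\hat\ell_0=\hat\ell_1=-x_0\bar x_0,\qquad\hat D=\tfrac12x_0\bar x_0(x_0-\bar x_0),\qquad\hat{\mathcal L}_B=x_0^2\bar x_0^2,\nonumber\\
\widehat{\ell_0\ell_1}=x_0\bar x_0(2E+x_0+\bar x_0),\qquad\widehat{\ell_1^2}=2x_0\bar x_0(E+x_0+\bar x_0),\nonumber\\
\hat{\mathcal L}_A=x_0\bar x_0\big(E'+2x_0E+x_0^2+x_0\bar x_0-\bar x_0^2\big).
\end{gather}
Multiplication by $\xi$ shifts $u\to u+1$, under which $E\to E-x_1$. Polynomials in $\xi$, $\bx$ and $\log|\xi|^2$ do not contribute. With $h=x_1-x_2$ and $g=2x_0+x_1+4x_2-3$, we obtain
\begin{align}
\hat a_1={}&x_0\bar x_0-x_1\bar x_1,\qquad\hat B=-x_0^2\bar x_0^2-3x_0\bar x_0+x_0\circ x_1+x_1\bar x_1,\nonumber\\
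\hat A={}&x_0\bar x_0\big[\bar h(E'+gE)+h(E'+\bar gE)\big]+\tfrac12R,\\
R={}&x_0^3\circ(x_2-2x_1)+x_0^2\circ(x_0^2+2x_1^2-x_2^2+h)\nonumber\\
&+x_0\circ(x_1+x_2-5x_0-2x_1^2+x_2^2)+10x_1\bar x_1+2x_1\circ x_2-8x_2\bar x_2 .\nonumber
\end{align}

\subsection{Master integrals}

Closing the contour to the left turns $\oint$ into a sum of residues at integer points with $u+\bar u\le-1$. Partial fractions reduce every rational factor to monomials $j_ak_b\equiv x_j^a\bar x_k^b$. The monomials with $a=b=1$ diverge separately, but their coefficients always sum to zero. For these we subtract the value at $j=k=0$, except with $E'^2$, where they converge.

Without a factor of $E$, the integral vanishes for odd $a+b$. For even $a+b$,
\begin{equation}\label{eq:rat}
\oint x_j^a\bar x_k^b=2(-1)^a\binom{a+b-2}{a-1}\Big(\zeta_{a+b-1}-\sum_{l=1}^{j+k-1}\frac1{l^{a+b-1}}\Big),\qquad\zeta_1\to0 .
\end{equation}

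With factors of $E$, all residues follow from
\begin{equation}
\phi(u)=-\frac1{2u}+\zt u^2+\zf u^4+\dots,\qquad\phi(-1-u)=\phi(u),\qquad\phi(u+1)=\phi(u)-x_1 .
\end{equation}
For $j=k=0$ the poles fill the quadrant $u,\bar u\le-1$ and the two negative half-axes. Their sums are multiple zeta values of weight at most six. The standard relations among these give $\oint x_0^a\bar x_0^b$ times the indicated factor:
\begin{equation}
\begin{array}{c|ccccccccc}
ab&11&21&31&22&41&32&51&42&33\\\hline
E&0&-2\zt&0&0&-4\zf&\zf&-2\zt^2&4\zt^2&-2\zt^2\\
E^2&0&0&3\zf&8\zf&&-4\zt^2\\
E'^2&-2\zf&-4\zt^2
\end{array}
\end{equation}
Other values of $j,k$ are reached by integer shifts of $u$ and $\bar u$. A shift adds rational terms to $E$ and moves the contour past finitely many poles. Terms linear in $E'$ are integrated by parts. The results are collected in table~\ref{tab}.

\subsection{The pairings}

The pairings that do not involve $A$ follow from eq.~\eqref{eq:rat} alone:
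\begin{equation}
\oint u\bar u\,\hat a_1^2=4\zt-6,\qquad\oint u\bar u\,\hat a_1\hat B=8-8\zt,\qquad\oint u\bar u\,\hat B^2=-12\zf+28\zt-6 .
\end{equation}

For symmetric $\hat f$ we have $\oint u\bar u\hat A\hat f=2I[\hat f]+\frac12\oint u\bar uR\hat f$, where $I[f]=\oint\bar h(E'+gE)f$. Table~\ref{tab} gives
\begin{gather}
I[x_0\bar x_0]=\tfrac56-9\zt,\qquad I[x_1\bar x_0]=\tfrac{11}{12}-3\zt,\qquad I[x_0\bar x_1]=\tfrac{14}3-6\zt,\nonumber\\
I[x_1\bar x_1]=\tfrac{47}6-10\zt,\qquad I[x_0^2\bar x_0^2]=3\zf+5\zt-\tfrac5{12}.
\end{gather}
For the rational terms we use
\begin{align}
u\bar u\,\hat a_1&=x_1+\bar x_1-x_1\bar x_1,\qquad u\bar u\,\hat B=x_1\bar x_1-x_0\bar x_0-2x_1-2\bar x_1,\\
u\bar u\,R&=1\circ r_1+2x_0^2\circ h+x_0\circ r_2+2x_0\bar x_0+10x_1\bar x_1+4x_1\circ x_2-32x_2\bar x_2,\nonumber
\end{align}
with $r_1=-x_0^2+2x_1^2-2x_2^2-15x_1+11x_2$ and $r_2=x_1+x_2-2x_1^2+2x_2^2$. Eq.~\eqref{eq:rat} then gives
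\begin{align}
\textstyle\oint Rx_1&=26\zt+\tfrac13,&\textstyle\oint Rr_1&=94\zf-400\zt+\tfrac{12029}{108},\nonumber\\
\textstyle\oint Rx_1\bar x_1&=80\zt-\tfrac{178}3,&\textstyle\oint Rx_0^2\bar h&=52\zf+\tfrac{129}2\zt-\tfrac{1439}{32},\nonumber\\
\textstyle\oint Rx_0\bar x_0&=-24\zf-28\zt+\tfrac{89}3,&\textstyle\oint Rx_0\bar r_2&=92\zf-93\zt-\tfrac{12167}{432},\nonumber\\
\textstyle\oint Rx_2(\bar x_1-4\bar x_2)&=130\zt-\tfrac{36091}{216}.
\end{align}
It follows that
\begin{equation}
\oint u\bar u\,\hat A\hat a_1=16-12\zt,\qquad\oint u\bar u\,\hat A\hat B=6\zf+8\zt-\tfrac{45}2 .
\end{equation}

The last pairing is, after integration by parts,
\begin{gather}
\oint u\bar u\,\hat A^2=2\oint\big(G_1E+G_2E^2+G_3E'^2\big)+\frac14\oint u\bar u\,R^2,\\
G_1=g\bar hR-(\bar hR)',\qquad G_3=x_0\bar x_0\bar h(h+\bar h),\qquad G_2=x_0\bar x_0\,g\bar h(g\bar h+\bar gh)-(gG_3)'.\nonumber
\end{gather}
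Table~\ref{tab} lists the partial fractions of $G_1$ and $G_2$. Those of $G_3$, with the corresponding integrals against $E'^2$, are
\begin{equation}
\begin{array}{ccl|ccl}
0_10_1&\frac12&-2\zf&1_11_1&1&-2\zf\\
0_11_2&-1&20\zt^2&1_12_1&-1&2-2\zt-2\zf\\
0_12_2&-\frac12&20\zt^2-20\zt&2_12_1&\frac14&5-4\zt-2\zf\\
0_12_1&-\frac34&18\zf-10\zt
\end{array}
\end{equation}
Summing the entries, we find
\begin{align}
\textstyle\oint G_1E&=-36\zt^2-\tfrac{107}2\zf-\tfrac{2899}{12}\zt+\tfrac{45037}{108},\nonumber\\
\textstyle\oint G_2E^2&=210\zf+\tfrac{47}6\zt-\tfrac{5447}{27},\nonumber\\
\textstyle\oint G_3E'^2&=-30\zt^2-15\zf+\tfrac{37}2\zt-\tfrac34,\nonumber\\
\textstyle\oint u\bar uR^2&=532\zf+1056\zt-\tfrac{50872}{27}.
\end{align}
Therefore $\oint u\bar u\hat A^2=-132\zt^2+416\zf-\frac{333}2\zt-42$. Eqs.~\eqref{eq:parseval} and \eqref{eq:local} now give the first six entries of eq.~\eqref{eq:values}.

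{\small
\begin{longtable}{>{$}c<{$}|>{$}c<{$}>{$}l<{$}|>{$}c<{$}>{$}l<{$}}
\caption{Coefficients of $j_ak_b$ in $G_1$ and $G_2$, and integrals of that monomial against $E$ and $E^2$. Monomials related by $u\leftrightarrow\bar u$ are combined.}\label{tab}\\
&G_1&\oint E&G_2&\oint E^2\\\hline
0_41_2&-10&4\zt^2&&\\
0_41_1&12&6\zf&&\\
0_42_2&-5&4\zt^2-8\zf-4\zt+8&&\\
0_42_1&-27/2&6\zf-2\zt-2&&\\
0_30_2&6&\zf&&\\
0_30_1&-15/2&0&3&3\zf\\
0_31_3&4&-2\zt^2&&\\
0_31_2&-1&-9\zf&-8&-4\zt^2\\
0_31_1&19/2&0&6&-7\zf\\
0_32_3&2&-2\zt^2+12\zf+4\zt-14&&\\
0_32_2&13/2&-9\zf+2\zt+6&-4&-4\zt^2+18\zf-12\\
0_32_1&1&2\zt-2&-9&4-7\zf\\
0_20_2&-3/2&0&2&8\zf\\
0_20_1&-35/2&-2\zt&-9/2&0\\
0_21_4&6&4\zt^2&&\\
0_21_3&-5&11\zf&-4&8\zt^2\\
0_21_2&29/2&0&-3/2&18\zf\\
0_21_1&41/4&4\zt&15/4&0\\
0_22_4&3&4\zt^2-8\zf-8\zt+12&&\\
0_22_3&-2&11\zf-2\zt-8&-2&8\zt^2-22\zf-8\zt+20\\
0_22_2&-6&4-4\zt&3&18\zf-4\zt-8\\
0_22_1&1/8&4\zt-2&&\\
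0_10_1&-13/4&0&1/4&0\\
0_11_4&-6&-4\zf&&\\
0_11_3&-11/2&0&-1&-7\zf\\
0_11_2&57/2&-2\zt&25/2&0\\
0_11_1&67/8&0&-43/4&-6\zt\\
0_12_4&-3&4-4\zf&&\\
0_12_3&3/2&4\zt-4&2&-7\zf-6\zt+12\\
0_12_2&-9/8&2-2\zt&-5&4\zt-4\\
0_12_1&51/4&-2&25/2&4-6\zt\\
1_31_1&36&2\zt&4&3\zf\\
1_32_1&11/2&3\zt-9/4&3&3\zf-4\zt+5/2\\
1_21_2&24&0&4&8\zf\\
1_21_1&-32&2\zt&-8&0\\
1_22_2&5/2&9/2-4\zt&9/2&8\zf-5\\
1_22_1&-103/2&2\zt-1/2&-33/2&1-4\zt\\
1_11_1&-44&0&2&0\\
1_12_3&-14&5\zt-21/4&-3&3\zf-14\zt+25/2\\
1_12_2&-32&2\zt-3/2&-21/4&3-4\zt\\
1_12_1&877/8&-3&63/4&4\\
2_32_1&47/2&17\zt/3-341/54&4&3\zf-56\zt/3+1967/108\\
2_22_2&163/4&251/27-8\zt&10&8\zf+8\zt-869/54\\
2_22_1&36&2\zt-3/2&19/2&6-8\zt\\
2_12_1&-167/2&-16/3&-79/4&29/3
\end{longtable}}

\section{The integral $(10|11)$}\label{app:star}

Let $\partial Z=\{\partial a_1,\bar\chi_1\}$. This Jacobian integrates to zero as a distribution, and $\bp c_1(0)=2$. Integration by parts therefore gives the absolutely convergent form
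\begin{equation}
(10|11)=-\int_z(\bp c_1-2)\,\partial Z .
\end{equation}
Away from the origin, $\partial Z=\partial(\bar U_1\partial a_1)-\bp(\bar V_1\partial a_1)$. Near it, $\partial a_1\simeq-1/z+1/(2\bz)-\bz/(2z^2)$. With a circular cutoff at $z=0$, Stokes' theorem gives $\int_z\partial Z=-\frac52$. Writing $\theta=\xi\partial_\xi$ and $\mathcal G=\theta Z$, we have
\begin{equation}\label{eq:star}
(10|11)=-5-\int\frac{d^2\xi}{\pi|\xi|^2}\,\mathcal G\,\Big[\frac1{\bx}+\frac{1-\xi}{\xi(1-\bx)}-\frac{\ell_0}{\xi\bx}\Big].
\end{equation}
Recalling that $z=1/(1-\xi)$, the explicit fields give
\begin{align}
\mathcal G={}&-\xi\bx(1-\xi)(1-\bx)^2\ell_1^3+3\xi\bx(1-\bx)^2\bar N\ell_1+(1-\bx)(1-\bx+\xi-3\xi\bx)\ell_1\ell_0\nonumber\\
&+\big[\tfrac12\bx(1-\bx)^2+\xi(\tfrac32-4\bx-\tfrac52\bx^2+\bx^3)-\xi^2(1-4\bx-3\bx^2+2\bx^3)\big]\ell_1^2\nonumber\\
&+(1-\bx)\big[(1-\bx)\big((2\bx-1)z+1-3\bx\big)+\xi(3\bx-2)\big]\bar N\nonumber\\
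&+\big[1-3\bx+4\bx^2-(1-\bx)^2z+\xi\bx(18-20\bx+4\bx^2)-\xi^2(2+6\bx-4\bx^2)\big]\ell_1\nonumber\\
&+(1-\bx)\big[3(1-\bx)z+3\xi+3\bx-1\big]\ell_0-(1-\bx)^2(4-2\bx)z\nonumber\\
&+4-16\bx+12\bx^2-2\bx^3-\xi(10-16\bx+4\bx^2)+2\xi^2(1-\bx).
\end{align}

We insert the regulator $e^{\alpha\ell_1+\beta\ell_0}$, whose derivatives also generate the logarithms. It reproduces the circular cutoff, because the $|z|^{-2}$ term of the integrand has zero angular average. The complex beta integral gives
\begin{align}
\mathcal B[fg]&\equiv\int\frac{d^2\xi}{\pi|\xi|^2}f(\xi)g(\bx)e^{\alpha\ell_1+\beta\ell_0}\nonumber\\
&=\frac{\alpha+\beta}{\alpha\beta}\,\frac{\Gamma(1+\alpha)\Gamma(1+\beta)\Gamma(1-\alpha-\beta)}{\Gamma(1-\alpha)\Gamma(1-\beta)\Gamma(1+\alpha+\beta)}\,\varpi[f]\,\varpi[g].
\end{align}
Here $\varpi$ is linear, with $\varpi[\xi^j]=(\alpha)_j/(1-\beta)_j$ and $\varpi[z]=\beta/(\alpha+\beta)$.

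Let $\mathcal N[fg]$ be the same integral with $\bar N$ inserted. Since $\theta\bar N=\ell_1$ and $\bar\theta\bar N=\bz(\ell_1-\ell_0)$, integration by parts gives
\begin{align}
\mathcal N\big[(\theta f+(\alpha+\beta\xi)zf)\,g\big]&=-\partial_\alpha\mathcal B[fg],\nonumber\\
\mathcal N\big[f\,(\bar\theta g+(\alpha+\beta\bx)\bz g)\big]&=(\partial_\beta-\partial_\alpha)\mathcal B[f\bz g].
\end{align}
These relations reduce every $\mathcal N$ to $\mathcal N[1]=\frac12\partial_\alpha(\partial_\alpha-\partial_\beta)\mathcal B[1]$, in which $D$ drops out by parity.

The poles in $\alpha$ and $\beta$ cancel in the sum, so we keep the constant Laurent coefficient of each term. Sorted by their transcendental factor, the contributions to the second term of eq.~\eqref{eq:star}, including its sign, are
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l||c|l}
\ell_1^3\ell_0&-36\zf-21\zt+\frac{51}4&\ell_1&4\\
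\ell_1^3&12\zt+24&\ell_0&-\frac{49}2\\
\ell_1^2\ell_0&24\zt+\frac{19}4&1&-49\\
\ell_1\ell_0^2&4\zt+16&\bar N\ell_1\ell_0&6\zf+6\zt-\frac34\\
\ell_1^2&-24\zt-\frac{25}2&\bar N\ell_1&-12\zt-\frac{123}4\\
\ell_1\ell_0&84\zt-\frac{39}2&\bar N\ell_0&16\zt-\frac{27}4\\
\ell_0^2&14-36\zt&\bar N&16\zt+\frac{45}4
\end{array}
\end{equation}
Their sum is $-30\zf+69\zt-57$, which gives the last entry of eq.~\eqref{eq:values}.

The same method provides two checks of appendix~\ref{app:mellin}. Replacing $c_1$ by $c_0$ turns the bracket in eq.~\eqref{eq:star} into $1/(1-\bx)$ and the constant $-5$ into $\frac52$. The result is $(10|10)=16-8\zt$, which equals $\langle B,c_1\rangle$. Replacing instead $\mathcal G$ by $\theta X_A$ turns the constant into $7$, and gives $\langle A,c_1\rangle=18-12\zt$.

\end{document}
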